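# Affine Stratifications and Spines of Complex Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Roth and Vakil that a complex variety of dimension $n$ with affine stratification number $m$ has the homotopy type of a finite complex of dimension at most $n+m$. More precisely, the variety is an open mapping cylinder over a finite cell complex contained in it. This complex can be chosen to meet each stratum $S$ of a given Whitney stratification in real dimension at most $\dim_{\mathbb C}S+m$.

**Contents**

1. Introduction
2. Technical Preliminaries
3. Construction of the Exhaustion
4. Ray Structures
5. Construction of the Spine
6. Homotopy Type

## 1. Introduction

In this paper we bound the topology of a complex variety by the number of affine pieces needed to cover it. The central statement (Theorem 1.4) retracts the variety, compatibly with a stratification, onto a compact cell complex of the expected dimension. A conjecture made by Roth and Vakil [RV] in 2004 follows (Corollary 1.5).

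Throughout, a *variety* is a reduced, separated scheme of finite type over $\mathbb C$. It may be singular, reducible, or not quasi-projective. Subvarieties are algebraic, and all other topological terms refer to the classical topology. We begin by recalling the case of a single affine piece.

### 1.1 Affine Varieties

**Theorem 1.1** ([AF], [Ka], [H1]). *An affine variety of dimension $n$ has the homotopy type of a finite CW complex of dimension at most $n$.*

The proof by stratified Morse theory [GM, Part II] has three steps.

*Step 1: Exhaustion.* Embed $X$ in $\mathbb C^N$, and let $f$ be the squared distance to a generic point. This function is proper and has finitely many stratified critical points.

*Step 2: Index.* The Levi form of $f$ is positive. Hence the index of a critical point of $f$ on a stratum $S$ is at most $\dim_{\mathbb C}S$.

*Step 3: Complex links.* Up to homotopy, the directions normal to $S$ contribute a cone over the complex link. The link has smaller dimension and is treated by induction.

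We will replace Step 1 by a construction which needs no embedding of $X$. In Step 3, we will keep track of homeomorphism types.

### 1.2 Affine Stratifications

**Definition 1.2** ([RV]). An *affine stratification of length at most $m$* of a variety $X$ is a partition $X=Z_0\sqcup\dots\sqcup Z_m$ into locally closed affine subvarieties, such that $\overline{Z_k}\setminus Z_k\subset\bigcup_{j>k}Z_j$. The least possible $m$ is the *affine stratification number* $\operatorname{asn}X$.

The definition in [RV] allows several pieces for each $k$. It is equivalent to this one by [RV, Theorem 3.1]. Roth and Vakil proved that the cohomology of a constructible sheaf on $X$ vanishes above degree $\dim X+\operatorname{asn}X$; see also [Lo, Proposition 1.4]. They proposed the following strengthening.

**Conjecture 1.3** ([RV, §4]). *Every variety $X$ has the homotopy type of a finite complex of dimension at most $\dim X+\operatorname{asn}X$.*

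For a cover by $m+1$ affine *open* sets, the bound $\dim X+m$ follows from Theorem 1.1, because all the intersections are affine. The bounds predicted in [RV] for certain moduli spaces of curves were studied by Mondello [Mo], using Harer's work. We know of no earlier proof of Conjecture 1.3 itself.

By a *finite cell complex* we mean a space built by attaching finitely many cells one after another, not necessarily in order of dimension. Here is our result.

**Theorem 1.4.** *Let $X$ be a variety which is a union of $m+1$ locally closed affine subvarieties, and let $\mathcal S$ be an algebraic Whitney stratification of $X$. Then there exist a finite cell complex $K\subset X$, a compact space $E$, and a proper continuous map $\gamma:E\times[0,\infty)\to X$, such that:*

*(i) every open cell of $K$ lies in a single stratum $S$, and has dimension at most $\dim_{\mathbb C}S+m$;*

*(ii) $\gamma$ takes $E\times\{0\}$ into $K$, and takes $E\times(0,\infty)$ homeomorphically onto $X\setminus K$;*

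*(iii) each ray $\gamma(\{e\}\times(0,\infty))$ lies in a single stratum.*

Sliding along the rays gives a strong deformation retraction of $X$ onto $K$. Until the last moment, this deformation consists of stratum preserving homeomorphisms. Note that the theorem places no condition on the closures of the affine pieces.

**Corollary 1.5.** *Let $X$ be as in Theorem 1.4, and let $Y\subset X$ be a closed subvariety. Then $(X,Y)$ is homotopy equivalent to a finite CW pair whose relative cells have dimension at most $\dim(X\setminus Y)+m$. In particular, Conjecture 1.3 is true.*

The bound is sharp for all $0\le m\le n$. Indeed, $X=\mathbb P^m\times(\mathbb C^*)^{n-m}$ has an affine stratification of length $m$, and $H_{n+m}(X;\mathbb Z)\ne0$.

### 1.3 Convex Exhaustions

Theorem 1.4 is obtained by combining two statements. The terms used in them are explained in Section 2.

**Theorem 1.6.** *Let $X$ be a variety which is a union of $m+1$ locally closed affine subvarieties. Then there is a proper, smooth, $(m+1)$-convex function $f:X\to[0,\infty)$ which is definable in $\mathbb R_{\exp}$.*

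Two classical facts lie behind this: a Stein subvariety has a Stein neighborhood (Siu [Si]), and a union of $q$ Stein open sets is $q$-complete. Our proof follows Demailly's construction [De] of Stein neighborhoods. What we add is definability, which forces $f$ to have finitely many critical values on every algebraic stratum.

**Theorem 1.7.** *Let $X$ be a complex space with a complex analytic Whitney stratification, and let $f:X\to\mathbb R$ be $(m+1)$-convex. Let $a$ be a regular value such that $X_{\le a}=f^{-1}(-\infty,a]$ is compact. Then $X_{\le a}$ has a cellular spine whose cells in each stratum $S$ have dimension at most $\dim_{\mathbb C}S+m$.*

The closest earlier results are the following. Hamm [H2] showed that a $q$-complete space of dimension $n$ has the homotopy type of a CW complex of dimension at most $n+q-1$. Together with Theorem 1.6, this already gives the dimension bound of Conjecture 1.3, though not a complex inside $X$. Hamm and Mihalache [HM] constructed deformation retracts of dimension at most $n$ inside Stein spaces. Dimension bounds in each stratum were obtained by Grinberg [G1], [G2] for the descending set of a single critical point. Our induction through complex links is the one used in [GM] and [G2].

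In the Stein case, a retraction with bounds in each stratum was conjectured by Goresky and MacPherson [GM, Part II, §1.1*]. A version for balls is formulated in [G2, §1.3]. For $m=0$, Theorem 1.7 gives the retraction and the dimension bounds asked for in [G2]. Our cells are topological, however. We do not prove that they are smooth, or that they form the descending sets of a vector field.

## 2. Technical Preliminaries

Here we fix terminology and state the results taken from the literature.

### 2.1 Levi Forms

Complex spaces are reduced and Hausdorff. A function on a complex space $X$ is *smooth* if, in local embeddings $X\subset\mathbb C^N$, it extends to a $C^\infty$ function. We write
$$Lu(\xi)=\sum_{j,k}\frac{\partial^2u}{\partial z_j\partial\bar z_k}\,\xi_j\bar\xi_k$$
for the Levi form. A smooth real function is *$q$-convex* if it has local extensions whose Levi forms have at most $q-1$ non-positive eigenvalues.

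Suppose an extension of $u$ has positive definite Levi form on the Zariski tangent space $T_xX$. Then $u$ is $1$-convex near $x$. To see this, add $C\sum|h_j|^2$ to the extension, where the $h_j$ generate the ideal of $X$ and $C$ is large. The same remark shows that a $1$-convex function has strictly plurisubharmonic extensions in every local embedding.

**Lemma 2.1.** *Let $f$ be $(m+1)$-convex, and let $S\subset X$ be a complex submanifold of dimension $s$. Then the index $\lambda$ of any critical point of $f|_S$ is at most $s+m$.*

**Proof:** Let $Q$ be the real Hessian of $f|_S$, so that $Q(\xi)+Q(i\xi)=4Lf(\xi)$. Suppose $Q$ is negative definite on a real subspace $W$ of dimension $\lambda$. Then $Lf$ is negative definite on $W\cap iW$, which has complex dimension at least $\lambda-s$. Hence $\lambda-s\le m$. □

### 2.2 Definable Functions

*Definable* means definable with parameters in the real exponential field $\mathbb R_{\exp}$, which is o-minimal [Wi]. On a variety, definability is tested in a finite affine cover. We need four facts.

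**(D1)** A variety is semialgebraically homeomorphic to a closed semialgebraic subset of some $\mathbb R^k$. This follows from the embedding theorem for regular semialgebraic spaces [vD, Chapter 10] and local compactness. In particular, a finite semialgebraic open cover $\{U_\alpha\}$ can be shrunk to one, $\{U'_\alpha\}$, with $\overline{U'_\alpha}\subset U_\alpha$.

**(D2)** An open semialgebraic subset of $\mathbb R^k$ is a finite union of sets $\{P_1>0,\dots,P_r>0\}$, with the $P_j$ polynomials [BCR, Theorem 2.7.2].

**(D3)** A non-decreasing definable function $[0,\infty)\to\mathbb R$ is everywhere smaller than some iterate $\chi$ of the exponential function [DM]. Such an iterate satisfies $\chi'\ge\chi>0$ and $\chi''\ge0$ on $[0,\infty)$.

**(D4)** A smooth definable function on a definable manifold has finitely many critical values. Indeed, these form a definable subset of $\mathbb R$ of measure zero.

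We also fix the function
$$\kappa(t)=te^{1-1/t}\quad(t>0),\qquad \kappa(t)=0\quad(t\le0).$$
It is smooth and definable, it has positive derivative for $t>0$, and $\kappa(1)=1$.

### 2.3 Morse Data

**Definition 2.2.** (i) A *decomposed space* is a compact metrizable space $H$ with a finite partition into locally closed *pieces* $H_S$, each a topological manifold with possibly empty boundary. We put $\partial H=\bigcup\partial H_S$, and require this set to be closed.

(ii) A *face* of $H$ is a closed subset $B\subset\partial H$ with two properties. Each $B\cap H_S$ is a locally flat submanifold with boundary, of codimension zero, in $\partial H_S$. With these sets as the pieces of $B$, we have $B\cap\overline{\partial H\setminus B}=\partial B$.

The sign $\cong$ denotes a homeomorphism which preserves the pieces. By invariance of the boundary, it also preserves $\partial$. Subsets of a stratified space are decomposed by intersecting them with the strata. The product of pairs is
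$$(H_1,B_1)\times(H_2,B_2)=(H_1\times H_2,\;B_1\times H_2\,\cup\,H_1\times B_2).$$

Let $X$ be a complex space with a complex analytic Whitney stratification. A point is *critical* for $f$ if it is critical for the restriction of $f$ to its stratum. It is *Morse* if this restriction has nondegenerate Hessian there, and $df$ annihilates no limit of tangent spaces to a larger stratum.

The results of [GM] are stated for subsets of a manifold. They apply near any compact subset of $X$, for the following reason. Choose finitely many local embeddings $z^j$ and cut-off functions $\beta_j$ supported in their domains, such that the interiors of the sets $\{\beta_j=1\}$ cover the compact set. The map $(\beta_j,\beta_jz^j)_j$ embeds a neighborhood of that set in some $\mathbb R^k$. Locally, the image is the graph of a smooth map over one of the charts. So, up to a local diffeomorphism of $\mathbb R^k$, it is a complex analytic subset of $\mathbb C^N\times\{0\}$.

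**Lemma 2.3.** *In the situation of Theorem 1.7, we can change $f$ on a compact subset of $\{f<a\}$ so that its critical points in $X_{\le a}$ are Morse, finite in number, and have distinct values. The set $X_{\le a}$ and the $(m+1)$-convexity of $f$ are preserved.*

**Proof:** The critical set is closed, by Whitney's condition (a). So there is an $\eta>0$ such that $[a-2\eta,a]$ contains no critical values. Let $\beta$ be a smooth function equal to $1$ near $X_{\le a-2\eta}$ and to $0$ where $f\ge a-\eta$. Consider $f+\beta l$, where $l$ is a small linear function on $\mathbb R^k$. This function is still $(m+1)$-convex, has the same sublevel set at $a$, and has no critical points in $f^{-1}[a-2\eta,a]$.

The conormal bundle of a stratum has dimension $k$. The covectors in it which annihilate a limit of tangent spaces to a larger stratum form a countable union of manifolds of smaller dimension. This is because, in the local charts, they lie in the frontiers of semianalytic sets of dimension $k$. Apply Sard's theorem to the map $(x,\xi)\mapsto\xi-d_xf$ on each conormal bundle. It shows that, for almost every $l$, all the critical points in $X_{\le a}$ are Morse. Morse points are isolated, so there are finitely many. Their values are separated by adding small functions which are constant near each of them. □

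Now assume that $f$ is as in the conclusion of Lemma 2.3. Let $p$ be a critical point with value $c<a$, lying in a stratum $S$ of complex dimension $s$. Let $\lambda$ be the index of $f|_S$ at $p$.

Work in a local embedding with $p=0$. Let $\mathbb B$ be the closed ball of radius $\delta$. Let $N$ be the intersection of $X$ with a complex linear subspace complementary to $T_pS$, and let $\ell$ be a generic complex linear form. For $0<\epsilon\ll\delta\ll1$, put
$$H=X\cap\mathbb B\cap f^{-1}[c-\epsilon,c+\epsilon],\qquad B=H\cap f^{-1}(c-\epsilon),$$
$$J=H\cap N,\qquad B_J=B\cap N,\qquad \mathcal L=N\cap\mathbb B\cap\ell^{-1}(\epsilon).$$
The pairs $(H,B)$ and $(J,B_J)$ are the local and the normal Morse data, and $\mathcal L$ is the complex link. All the intersections defining these sets are transverse in each stratum. In particular, $B$ is a face of both $H$ and $X_{\le c-\epsilon}$, and $B_J$ is a face of $J$.

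**Theorem 2.4** (Goresky–MacPherson).

*(i) If $f^{-1}[b,b']$ is compact and contains no critical points, then $f^{-1}[b,b']\cong f^{-1}(b)\times[b,b']$ over $[b,b']$. For $b'\le a$, this gives $X_{\le b}\cong X_{\le b'}$.*

*(ii) $X_{\le c+\epsilon}\cong X_{\le c-\epsilon}\cup H$.*

*(iii) $(H,B)\cong(D^\lambda\times D^{2s-\lambda},\,\partial D^\lambda\times D^{2s-\lambda})\times(J,B_J)$.*

*(iv) $J\cong\operatorname{Cone}(\partial J)$, with vertex $p$, and $B_J\cong\mathcal L\times[-1,1]$.*

Part (i) is Thom's isotopy lemma [GM, Part I, §§1.5, 3.2]. Parts (ii) and (iii) are in [GM, Part I, §§3.5, 3.7]. Part (iv) is in [GM, Part I, §3.11 and Part II, §2.4]. Each disc counts as a single piece, and the cone on the empty set is a point.

The isotopy lemma also trivializes $f|_H$ and $f|_J$ over $[c-\epsilon,c-\epsilon/2]$. Thus $B\subset H$ and $B_J\subset J$ have collars compatible with the pieces. Attaching an external collar to either face, and taking its free end as the new face, therefore does not change the pair.

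## 3. Construction of the Exhaustion

We now prove Theorem 1.6. Most of the work concerns a single affine piece.

**Lemma 3.1.** *Let $Z$ be a locally closed affine subvariety of a variety $X$. Then there exist a definable open set $V\supset Z$ and a proper, definable, $1$-convex function $\sigma:V\to[0,\infty)$.*

**Proof:** We may assume that $Z$ is non-empty and, after removing $\overline Z\setminus Z$, that it is closed in $X$. Fix a closed embedding $z:Z\to\mathbb C^d$, and a finite cover of $X$ by affine open sets $U_\alpha$, each embedded as a closed subvariety of some $\mathbb C^{N_\alpha}$. Choose a polynomial map $z^\alpha$ on $\mathbb C^{N_\alpha}$ extending $z|_{Z\cap U_\alpha}$. Choose also a tuple of polynomials $g^\alpha$ generating the ideal of $Z\cap U_\alpha$ in $U_\alpha$.

*Step 1: Patching.* Shrink the cover to $\{U'_\alpha\}$ as in (D1). By (D2), there is a function $\Theta_\alpha$ on $\mathbb C^{N_\alpha}$, a finite sum of products $\kappa(P_1)\cdots\kappa(P_r)$, such that $U_\alpha\cap\{\Theta_\alpha>0\}=U'_\alpha$. It vanishes to infinite order at each of its zeros. Extend $\Theta_\alpha|_{U_\alpha}$ by zero to $X$, and put
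$$\theta_\alpha=\Theta_\alpha\Big(\sum_\beta\Theta_\beta^2\Big)^{-1/2},\qquad
\tau=\sum_\alpha\theta_\alpha^2|z^\alpha|^2,\qquad
\rho=\sum_\alpha\theta_\alpha^2|g^\alpha|^2 .$$
These functions are smooth and definable. We have $\rho^{-1}(0)=Z$, and $\tau|_Z=|z|^2$ is proper.

Near a point $x$, embed $X$ by the product of the charts containing $x$. The formulas above then specify ambient extensions of our functions. All derivatives in this proof are those of these extensions, restricted to $T_xX$. They are given by the chain rule, and an index with $\Theta_\alpha(x)=0$ contributes nothing. Consequently, they are continuous definable functions on the Zariski tangent bundle $TX$.

Let $\Sigma\subset TX$ be the set where $\sum\theta_\alpha^2|\xi|_\alpha^2=1$, with $|\cdot|_\alpha$ the norm of $\mathbb C^{N_\alpha}$. The projection $\Sigma\to X$ is proper.

*Step 2: Positivity along $Z$.* For $x\in Z$ and $\xi\in T_xX$, we have
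$$L\rho(\xi)=\sum_\alpha\theta_\alpha^2\,|dg^\alpha(\xi)|^2 .$$
This is non-negative, and it vanishes exactly when $\xi\in T_xZ$.

For $\xi\in T_xZ$, we claim that $L\tau(\xi)=|dz(\xi)|^2$. Choose $\beta$ with $x\in U_\beta$. Then
$$\tau-|z^\beta|^2=\sum_\alpha\theta_\alpha^2\operatorname{Re}\langle z^\alpha-z^\beta,\;z^\alpha+z^\beta\rangle .$$
The right side is a sum of terms $\operatorname{Re}(hk)$, where $k$ is smooth and $h$ is holomorphic and vanishes on $Z$. Since $h(x)=0$ and $dh(\xi)=0$, such a term has zero Levi form at $\xi$. The claim follows.

Thus, on the compact part of $\Sigma$ lying over $Z\cap\{\tau\le t\}$, we have $L\tau>0$ wherever $L\rho=0$. Hence $L\tau+bL\rho>0$ on this set for all large $b$. The infimum $b(t)$ of such $b\ge0$ is a non-decreasing definable function of $t$. By (D3), choose an iterated exponential $\chi_1>b$, and set
$$\phi=\tau+\chi_1(\tau)\,\rho .$$
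Both $\rho$ and $d\rho$ vanish at points of $Z$. Therefore $L\phi=L\tau+\chi_1(\tau)L\rho>0$ on $\Sigma|_Z$.

*Step 3: Properness.* Identify $X$ with a closed subset of $\mathbb R^k$ as in (D1). Since $\tau|_Z$ is proper, (D3) gives an iterated exponential $\chi_2$ with $\|x\|<\chi_2(\tau(x))$ on $Z$. The set
$$W=\{x\in X\mid L\phi>0\text{ on }\Sigma_x,\ \ \|x\|<\chi_2(\tau(x))\}$$
is a definable open neighborhood of $Z$. Let
$$F=\{x\in X\mid\operatorname{dist}(x,Z)\le\operatorname{dist}(x,X\setminus W)\},$$
with $F=X$ if $W=X$. Then $F\subset W$ is a closed definable neighborhood of $Z$. Since $\phi\ge\tau\ge0$, the function $\phi|_F$ is proper.

*Step 4: The Levi form of $\log\rho$.* Let $x\notin Z$. For the indices with $\theta_\alpha(x)>0$, put $u_\alpha=\log(\theta_\alpha^2|g^\alpha|^2)$. The function $\log\sum e^{u_\alpha}$ is convex in the $u_\alpha$, and $\log|g^\alpha|^2$ is plurisubharmonic. Hence, at $x$,
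$$L\log\rho\;\ge\;\sum_\alpha\frac{e^{u_\alpha}}{\rho}\,Lu_\alpha\;\ge\;2\sum_\alpha\frac{|g^\alpha|^2}{\rho}\big(\theta_\alpha L\theta_\alpha-|\partial\theta_\alpha|^2\big).$$

The ratio $|g^\alpha|^2/\rho$ is bounded near every point $y$ of $\operatorname{supp}\theta_\alpha$, including the points of $Z$. Indeed, choose $\beta$ with $\theta_\beta(y)>0$. Then $|g^\alpha|\le\mathrm{const}\cdot|g^\beta|$ near $y$, because both tuples generate the same ideal there.

By compactness, for each $t\ge0$ there is a least constant $C(t)\ge0$ such that
$$L\log\rho\ge-C(t)\,L\phi\quad\text{over }(F\cap\{\phi\le t\})\setminus Z,$$
$$\log\rho\ge-C(t)\quad\text{on }(F\setminus\operatorname{int}F)\cap\{\phi\le t\}.$$
The function $C$ is non-decreasing and definable. Choose an iterated exponential $\chi_3>C$, and put
$$\psi=\rho\,e^{\chi_3(\phi)} .$$
Over $F\setminus Z$, we have $L\log\psi\ge(\chi_3'(\phi)-C(\phi))L\phi\ge0$, and so $L\psi\ge0$. Over $Z$, we have $L\psi=e^{\chi_3(\phi)}L\rho\ge0$. Moreover, $\psi\ge1$ on $F\setminus\operatorname{int}F$.

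*Step 5: The neighborhood.* Set
$$V=\{x\in F\mid\psi(x)<1\},\qquad\sigma=\phi+\frac1{1-\psi}.$$
The set $V$ lies in $\operatorname{int}F$, so it is open, and it contains $Z$. Over $V$ we have $L\sigma\ge L\phi>0$ on $\Sigma$. By Section 2.1, $\sigma$ is $1$-convex. Finally, for $t\ge1$, the set $\{\sigma\le t\}$ is closed in
$$\{x\in F\mid\phi\le t,\ \psi\le1-1/t\},$$
which is a compact subset of $V$. Thus $\sigma$ is proper. □

**Proof of Theorem 1.6:** Apply Lemma 3.1 to the affine pieces. This gives an open cover $V_0,\dots,V_m$ of $X$, with functions $\sigma_0,\dots,\sigma_m$. We combine them by a regularized minimum.

For a non-empty finite tuple $y=(y_i)$ of real numbers, let $M(y)$ be the unique solution of
$$\sum_i\kappa(M-y_i)=1 .$$
The function $M$ is definable, and it is smooth by the implicit function theorem. It has the following properties:

(a) $\min y<M(y)\le\min y+1$;

(b) omitting an entry $y_j\ge\min y+1$ does not change $M(y)$;

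(c) $M_i=\partial M/\partial y_i\ge0$, and $\sum_iM_i=1$.

Differentiating the identity in (c) shows that the Hessian $(M_{ij})$ annihilates $(1,\dots,1)$.

Define $f(x)$ by applying $M$ to the numbers $\sigma_i(x)$, for those $i$ with $x\in V_i$. This function is definable. Fix $x_0\in X$, and let $I=\{i\mid x_0\in V_i\}$. For $j\notin I$, the sublevel sets of $\sigma_j$ are compact and miss $x_0$. So $\sigma_j$ is as large as we please on the part of $V_j$ near $x_0$. By (b),
$$f=M\big((\sigma_i)_{i\in I}\big)\quad\text{near }x_0 .$$
Hence $f$ is smooth. By (a), it is non-negative and proper.

Choose strictly plurisubharmonic extensions of the $\sigma_i$, $i\in I$, in one local embedding at $x_0$. The resulting extension of $f$ satisfies
$$Lf(\xi)=\sum_iM_i\,L\sigma_i(\xi)+\sum_{i,j}M_{ij}\,\partial\sigma_i(\xi)\,\overline{\partial\sigma_j(\xi)} .$$
The first sum is positive definite, by (c). The second vanishes on the complex subspace where all the numbers $\partial\sigma_i(\xi)$ are equal. This subspace has codimension at most $|I|-1\le m$. Therefore $f$ is $(m+1)$-convex. □

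## 4. Ray Structures

This section is purely topological. We introduce a form of mapping cylinder structure which survives the operations in Theorem 2.4.

**Definition 4.1.** Let $B$ be a face of a decomposed space $H$, and put $E=\overline{\partial H\setminus B}$. A *ray structure* on $(H,B)$ consists of a closed set $K\subset H$, called the *spine*, and a continuous map $\gamma:E\times[0,1]\to H$, such that:

(a) $\gamma(e,1)=e$ and $\gamma(e,0)\in K$ for all $e\in E$;

(b) $\gamma$ takes $E\times(0,1]$ bijectively onto $H\setminus K$;

(c) each *ray* $\gamma(\{e\}\times(0,1])$ lies in a single piece, and is either contained in $B$ or disjoint from $B$.

The spine is *cellular* if it is a finite cell complex, each open cell lies in a single piece, and $K\cap B$ is a union of open cells. A ray structure on $H$ means one on $(H,\emptyset)$.

By compactness, a ray structure identifies $H$ with the mapping cylinder of $\gamma(\cdot,0):E\to K$. Hence the formulas
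$$t\cdot\gamma(e,u)=\gamma(e,tu),\qquad t\cdot x=x\quad(x\in K)$$
define a continuous map $[0,1]\times H\to H$. The *height* $h:H\to[0,1]$, given by $h(\gamma(e,u))=u$ and $h|_K=0$, is continuous as well. Since $E\cap B=\partial B$, a ray structure on $(H,B)$ restricts to one on $B$, with spine $K\cap B$.

We will use three examples, all with cellular spines.

- A cone has a ray structure whose spine is the vertex.
- The interval $[-1,1]$ has one with spine $\{0\}$.
- The pair $(D^\lambda\times D^\mu,\partial D^\lambda\times D^\mu)$ has one with spine $D^\lambda\times\{0\}$, obtained by scaling the second factor.

**Lemma 4.2.** *If $(H_1,B_1)$ and $(H_2,B_2)$ have cellular spines $K_1$ and $K_2$, then their product has the cellular spine $K_1\times K_2$.*

**Proof:** Write $(H,B)$ for the product. We have
$$\partial H\setminus B=\big((\partial H_1\setminus B_1)\times(H_2\setminus B_2)\big)\cup\big((H_1\setminus B_1)\times(\partial H_2\setminus B_2)\big).$$
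Since $H_i\setminus B_i$ is dense in $H_i$, the closure of this set is
$$E=(E_1\times H_2)\cup(H_1\times E_2)=\{\max(h_1,h_2)=1\}.$$
Define $\gamma((x_1,x_2),t)=(t\cdot x_1,\,t\cdot x_2)$. A point with $\max(h_1,h_2)=t>0$ equals $\gamma(e,t)$ for exactly one $e\in E$. This proves (b). Conditions (a) and (c) follow from the same conditions for the factors. We give $K_1\times K_2$ the product cells, attached in lexicographic order. □

The next lemma joins two ray structures which need not be related in any way.

**Lemma 4.3.** *Let $B$ be a face of a decomposed space $A$. Suppose that $A$ and $B$ each have a ray structure, with cellular spines $K_A$ and $K_B$. Let $A^+=A\cup(B\times[0,1])$, where $B\times\{0\}$ is identified with $B$. Then $(A^+,B\times\{1\})$ has a ray structure, with cellular spine $K^+$, such that:*

*(i) its restriction to $B\times\{1\}$ is the given ray structure on $B$;*

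*(ii) the cells of $K^+$ are the cells of $K_A$, the cells of $K_B\times\{1\}$, and one more cell for each cell $\omega$ of $K_B$. This last cell has dimension $\dim\omega+1$, and lies in the same piece of $A^+$ as $\omega$.*

Here the piece of $A^+$ with index $S$ is $A_S\cup(B_S\times[0,1])$.

**Proof:** Let $\gamma_A$ and $\gamma_B$ be the given maps. Define $\Phi:B\times[0,2]\to A^+$ by
$$\Phi(b,v)=\gamma_A(b,v)\quad(v\le1),\qquad\Phi(b,v)=(b,v-1)\quad(v\ge1).$$
This map is injective on $B\times(0,2]$, and
$$A^+=K_A\ \sqcup\ \gamma_A\big((\partial A\setminus B)\times(0,1]\big)\ \sqcup\ \Phi\big(B\times(0,2]\big).\tag{1}$$
Put
$$K^+=K_A\cup\Phi(K_B\times[0,2]).$$
This is the mapping cylinder of $\gamma_A(\cdot,0):K_B\to K_A$. Its cells $\Phi(\omega\times(0,2))$ are as described in (ii).

The rays must start from the set
$$E^+=\overline{\partial A\setminus B}\ \cup\ (\partial B\times[0,1]).$$
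The two closed sets in this union meet in $\partial B\times\{0\}$. Over the first, we keep the rays of $\gamma_A$.

Over the second, we spread the rays out in a fan. Choose a homeomorphism
$$[0,1]\times[0,1]\to[0,1]\times[0,2],\qquad(r,t)\mapsto(u,v),$$
which is given on three sides of the square by
$$(0,t)\mapsto(1,t),\qquad(r,1)\mapsto(1,1+r),\qquad(1,t)\mapsto(t,2),$$
and which takes the fourth side $\{t=0\}$ onto the two sides $\{uv=0\}$ of the rectangle. These requirements can be met by a homeomorphism of the boundaries, and we extend it by coning. For $e\in\partial B$, define
$$\gamma^+\big((e,r),t\big)=\Phi\big(\gamma_B(e,u),\,v\big).$$

At $r=0$, this equals $\gamma_A(e,t)$. So the two definitions combine to a continuous map on $E^+\times[0,1]$. At $t=1$, we get the point $(e,r)$. At $t=0$, either $u=0$ or $v=0$, and in both cases the image lies in $K^+$. This proves (a).

We have $t>0$ exactly when $u>0$ and $v>0$. So the new rays fill out $\Phi((B\setminus K_B)\times(0,2])$ bijectively. Together with (1), this proves (b).

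For $u,v>0$, the point $\Phi(\gamma_B(e,u),v)$ lies in the piece containing $e$. It lies in $B\times\{1\}$ exactly when $v=2$, that is, when $r=1$. In that case it equals $(\gamma_B(e,t),1)$. This proves (c) and (i). □

## 5. Construction of the Spine

**Proof of Theorem 1.7:** Only a neighborhood of $X_{\le a}$ matters, so we may assume that $\dim X$ is finite. We argue by induction on $\dim X$, for all $m$ at once. In dimension zero, $X_{\le a}$ is a finite set and is its own spine.

By Lemma 2.3, we may assume that $f$ has finitely many critical points in $X_{\le a}$, all Morse and with distinct values. Call a sublevel set *good* if it has a cellular spine whose cells in each stratum $T$ have dimension at most $\dim_{\mathbb C}T+m$. The empty set is good. By Theorem 2.4(i), it is enough to show that if $A=X_{\le c-\epsilon}$ is good, for a critical value $c<a$, then so is $X_{\le c+\epsilon}$.

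We use the notation of Section 2.3, and write $d(T)=\dim_{\mathbb C}T-s$.

**Claim 1:** *The complex link $\mathcal L$ has a cellular spine whose cells in $T$ have dimension at most $d(T)-1$.*

**Proof:** In a neighborhood of $\mathbb B$, the set $N\cap\ell^{-1}(\epsilon)$ is a complex space of dimension less than $\dim X$. By transversality, it is Whitney stratified by its intersections with the strata $T$, and these have complex dimension $d(T)-1$. The function $|z|^2$ is $1$-convex on this space. The number $\delta^2$ is a regular value, and $\mathcal L$ is the corresponding sublevel set. Apply the induction hypothesis with $m=0$. □

**Claim 2:** *The pair $(J,B_J)$ has a cellular spine $K_J$ whose cells in $T$ have dimension at most $d(T)$. Those lying in $B_J$ have dimension at most $d(T)-1$.*

**Proof:** By Theorem 2.4(iv), $B_J\cong\mathcal L\times[-1,1]$. By Lemma 4.2, it has a cellular spine with the same cells as in Claim 1. The space $J$ is a cone, so it has a ray structure with spine $\{p\}$. Apply Lemma 4.3 to the face $B_J$ of $J$.

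Apart from $p$, the cells of the resulting spine have dimension at most $d(T)-1$ in the free end of the collar, and at most $d(T)$ elsewhere. The point $p$ lies in $S$, and $d(S)=0$. Finally, $(J^+,B_J\times\{1\})\cong(J,B_J)$, because $B_J$ is collared in $J$. □

**Claim 3:** *The pair $(H,B)$ has a cellular spine $K_H$ whose cells in $T$ have dimension at most $\dim_{\mathbb C}T+m$. Those lying in $B$ have dimension at most $\dim_{\mathbb C}T+m-1$.*

**Proof:** By Theorem 2.4(iii) and Lemma 4.2, we may take
$$K_H=D^\lambda\times K_J,\qquad K_H\cap B=(\partial D^\lambda\times K_J)\cup\big(D^\lambda\times(K_J\cap B_J)\big).$$
By Claim 2, the cells of these two sets in $T$ have dimension at most $\lambda+d(T)$ and $\lambda+d(T)-1$, respectively. By Lemma 2.1, $\lambda+d(T)\le\dim_{\mathbb C}T+m$. □

We can now pass the critical value. Restrict the ray structure of Claim 3 to $B$, and apply Lemma 4.3 to the face $B$ of $A$. This gives a ray structure on $(A^+,B\times\{1\})$, with spine $K^+$. By the second bound of Claim 3, and because $A$ is good, the cells of $K^+$ in $T$ have dimension at most $\dim_{\mathbb C}T+m$.

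Glue $H$ to $A^+$ by identifying $B\subset H$ with $B\times\{1\}$. Call the result $A'$. Its boundary is
$$\partial A'=\overline{\partial A\setminus B}\ \cup\ (\partial B\times[0,1])\ \cup\ \overline{\partial H\setminus B}.$$
The two ray structures agree on $B$, and a ray of either one which meets $B$ is contained in $B$. They therefore combine to a ray structure on $A'$, with spine $K^+\cup K_H$. This spine is obtained from $K^+$ by attaching the cells of $K_H\setminus B$ in their given order. So it is cellular, and it satisfies the required bounds.

Since $B$ is collared in $H$, we have $A'\cong A\cup H$. By Theorem 2.4(ii), $A\cup H\cong X_{\le c+\epsilon}$. Ray structures are defined in terms of the topology and the pieces alone, so they are carried along by these homeomorphisms. Thus $X_{\le c+\epsilon}$ is good. □

## 6. Homotopy Type

It remains to put Theorems 1.6 and 1.7 together.

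**Proof of Theorem 1.4:** Let $f$ be the function of Theorem 1.6. There are finitely many strata, and each is definable. By (D4), we can choose a number $a$ larger than all the stratified critical values of $f$.

Put $E=f^{-1}(a)=\partial X_{\le a}$. Theorem 1.7 gives a cellular spine $K\subset X_{\le a}$ satisfying (i), and a map $\gamma:E\times[0,1]\to X_{\le a}$. Apply Theorem 2.4(i) to the intervals $[a+j,a+j+1]$, for $j\ge0$. This gives a stratum preserving homeomorphism $E\times[1,\infty)\cong f^{-1}[a,\infty)$ which takes $(e,1)$ to $e$. Use it to extend $\gamma$. The extended map is proper, and it satisfies (ii) and (iii). □

**Proof of Corollary 1.5:** Choose an algebraic Whitney stratification of $X$ in which $Y$ is a union of strata [Ve], and apply Theorem 1.4. For $t\in[0,1]$, let $r_t$ be the identity on $K$, and put $r_t(\gamma(e,u))=\gamma(e,tu)$. This homotopy is continuous, because $K\sqcup(E\times[0,\infty))\to X$ is a proper surjection. It preserves $Y$ for $t>0$, and also for $t=0$, since $Y$ is closed. Hence $(X,Y)$ deformation retracts onto $(K,K\cap Y)$.

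The set $K\cap Y$ is a closed union of open cells, so it is a finite cell complex. The space $K$ is obtained from it by attaching the cells which lie in $X\setminus Y$. These have dimension at most $\dim(X\setminus Y)+m$. Replace the attaching maps, one at a time, by cellular approximations, as in [Mi, §3]. The result is a homotopy equivalent finite CW pair with cells of the same dimensions. Taking $Y=\emptyset$ and $m=\operatorname{asn}X$ gives Conjecture 1.3. □

For smooth varieties, we also get a finite handle decomposition and a Lefschetz theorem.

**Corollary 6.1.** *Let $X$ be a smooth variety of pure dimension $n$ which is a union of $m+1$ locally closed affine subvarieties.*

*(i) There is a proper Morse function $X\to[0,\infty)$ with finitely many critical points, all of index at most $n+m$.*

*(ii) If $X=\overline X\setminus Y$, where $\overline X$ is a complete variety and $Y$ is a closed subvariety, then the pair $(\overline X,Y)$ is $(n-m-1)$-connected.*

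**Proof:** For (i), take $f$ from Theorem 1.6. Apply Lemma 2.3 with $a$ larger than all the critical values, and then Lemma 2.1.

For (ii), let $f$ be the function from (i). By triangulability, $Y$ has an open neighborhood $W$ which strongly deformation retracts onto it. For large $a$, the set $R=\overline X\setminus\{f<a\}$ satisfies $Y\subset R\subset W$. Morse theory for $-f$ shows that $\overline X$ is obtained from $R$, up to homotopy, by attaching cells of dimension at least $n-m$. Hence, for $i<n-m$, every map $(D^i,\partial D^i)\to(\overline X,Y)$ can be deformed into $R$, and then into $Y$, while its boundary stays fixed. □
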